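\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Epsilon multiplicities in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real numbers which occur as $\varepsilon$-multiplicities of homogeneous ideals in three-dimensional graded domains over an algebraically closed field. They are the nonnegative rational numbers and the positive quadratic irrationals which exceed their Galois conjugates. The proof gives a formula for the $\varepsilon$-multiplicity which needs no Noetherian hypothesis on the saturated Rees algebra. With it we find four sextics in three variables which generate an ideal of $\varepsilon$-multiplicity $3\sqrt3$, over any field of characteristic other than three. We also obtain a closed formula for space monomial curves in terms of the Waldschmidt constant. For inhomogeneous ideals there is no bound on the algebraic degree: every real multiquadratic field is generated by the $\varepsilon$-multiplicity of a prime ideal in $\CC[x,y,z]$.
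\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to compute $\varepsilon$-multiplicities in dimension three and to find out which numbers they can be. S. Das, S. Dubey, S. Roy and J. K. Verma \cite{DDRV} proved that a homogeneous ideal in a two-dimensional standard graded domain has rational $\varepsilon$-multiplicity, and they expressed it through mixed multiplicities. In higher dimensions their methods require the saturated Rees algebra to be Noetherian. We remove this requirement in dimension three and describe the set of values exactly.

Let $I$ be an ideal in a Noetherian local ring $(R,\mm)$ of dimension $d$, and let $\widetilde{I^n}=I^n:\mm^\infty$. The $\varepsilon$-multiplicity
$$\varepsilon(I)=\lim_{n\to\infty}\frac{\lambda_R\big(\widetilde{I^n}/I^n\big)}{n^d/d!}$$
was introduced, as a limit superior, by B. Ulrich and J. Validashti \cite{UV} in order to detect integral dependence. S. D. Cutkosky proved that the limit exists, first for analytically unramified rings \cite{C14} and recently in general \cite{C26}. It is rational when $\bigoplus_n\widetilde{I^n}$ is Noetherian \cite{HPV}. It is an integer in a regular local ring of dimension two, but can be irrational in a polynomial ring in four variables \cite{CHST}.

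The closest earlier work in dimension three is the following. M. Fulger \cite{Ful} wrote local volumes on cones as integrals of volumes of divisors, and found irrational local volumes on singular threefolds. S. Das, S. Roy and V. Trivedi \cite{DRT} wrote the $\varepsilon$-multiplicity of a homogeneous ideal as the integral of a density function. They also studied this function in dimension three and related the case of general points in the plane to Nagata's conjecture, which has since been proved \cite{OAI}. Our starting point, Lemma \ref{integral}, is a version of their integral for arbitrary positive gradings.

In Section \ref{sec3} we treat a homogeneous ideal $I$ in a three-dimensional graded domain. Let $\alpha$ be the Waldschmidt constant of the filtration $\{\widetilde{I^n}\}$. Theorem \ref{formula} states that
$$\varepsilon(I)=\sum_{i=1}^r w_i(x_i-\alpha)^3-\big(e_3\alpha^3+3e_2\alpha^2+3e_1\alpha+e_0\big),$$
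where the $x_i$ and $w_i$ are positive rational numbers given by negative curves on a surface. The $e_j$ are rational as well, and in the standard graded case they are mixed multiplicities. It follows that $\QQ(\varepsilon(I))=\QQ(\alpha)$, that this field has degree at most two, and that an irrational $\varepsilon$-multiplicity is larger than its conjugate. In Section \ref{sec4} we prove our main result, Theorem \ref{values}, which says that there is no other restriction:
\begin{quote}
\emph{A real number is the $\varepsilon$-multiplicity of a homogeneous ideal in a three-dimensional graded domain if and only if it is a nonnegative rational number, or a positive quadratic irrational which exceeds its conjugate.}
\end{quote}
For instance, $\sqrt2-1$ occurs and $2-\sqrt2$ does not.

The rings used in Section \ref{sec4} are singular. In Section \ref{sec5} we show that irrational values already occur for very simple ideals in $k[x,y,z]$. If $\operatorname{char}k\ne3$, then
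$$\varepsilon\Big(\big(x^3-y^3,\;y^3-z^3\big)\cdot\big((x-y)(y-z)(z-x),\;x^2y+y^2z+z^2x\big)\Big)=3\sqrt3 .$$
Three is the least possible number of variables. The proof does not use Nagata's conjecture, and it applies to finite fields.

Section \ref{sec6} concerns the prime ideal $P$ of a monomial curve $(t^a,t^b,t^c)$. Three such curves were treated by computer in \cite[Section 7]{DDRV}. We prove that whenever $P$ has three minimal generators, of degrees $d_1,d_2,d_3$,
$$\varepsilon(P)=\alpha+\frac{abc}{\alpha}+\frac{d_1d_2d_3}{abc}-(d_1+d_2+d_3).$$

Finally, in Section \ref{sec7} we show that the bound on the algebraic degree depends on the grading. Using \cite{OAI}, we construct prime ideals in $\CC[x,y,z]$ whose $\varepsilon$-multiplicities have degree $2^h$ over $\QQ$, for every $h$. We do not determine all values in the inhomogeneous case. In particular, we leave open whether a transcendental value occurs in three variables.

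\section{Notations and preliminaries}

\begin{s}\label{epsfacts}\emph{Epsilon multiplicity}.
Let $R$ be a finitely generated graded domain over a field $R_0=k$, with homogeneous maximal ideal $\mm$, and let $I$ be a homogeneous ideal. We define $\varepsilon(I)$ by localizing at $\mm$. It does not change when $k$ is extended. We need the following facts.
\begin{enumerate}[$(i)$]
\item The limit defining $\varepsilon(I)$ exists, \cite[Corollary 6.3]{C14}.
\item There is an integer $\beta$ such that $(\widetilde{I^n})_u=(I^n)_u$ for all $n\ge1$ and $u\ge\beta n$. This follows from I. Swanson's theorem \cite{Sw} that $\widetilde{I^n}\cap\mm^{cn}\subseteq I^n$ for a constant $c$.
\item If $R$ is standard graded and $I$ is generated in degrees at most $b$, then there is $u_0$ such that $(\widetilde{I^n})_u=(I^n)_u$ for $u\ge bn+u_0$. See \cite[Theorem 3.2]{TW} and \cite[Lemma 6.4]{DDRV}.
\end{enumerate}
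The \emph{Waldschmidt constant} of $\{\widetilde{I^n}\}$ is $\lim_n \frac1n\min\{u:(\widetilde{I^n})_u\ne0\}$. The limit exists by subadditivity.
\end{s}

\begin{s}\label{zariski}\emph{Volumes on surfaces}.
Let $X$ be a smooth projective surface over an algebraically closed field, and let $D$ be an $\RR$-divisor on $X$. The volume
$$\vol(D)=\lim_{n\to\infty}\frac{h^0(X,\lfloor nD\rfloor)}{n^2/2}$$
exists, is a continuous function of the numerical class of $D$, and is positive exactly when $D$ is big; see \cite{FKL}. A pseudoeffective $D$ has a unique \emph{Zariski decomposition} $D=P+N$. Here $P$ is nef, $N$ is effective, and the components of $N$ are orthogonal to $P$ and have a negative definite intersection matrix. One has $\vol(D)=P^2$, and $N$ is the least effective divisor for which $D-N$ is nef; see \cite{BKS}.
\end{s}

\begin{s}\label{nagata}\emph{Nagata's conjecture}.
The following theorem of \cite{OAI} is used only in Section \ref{sec7}; see \cite{Eck,Tev} for expositions. \emph{If $r\ge10$, then a curve of degree $d$ in $\PP^2_\CC$ with multiplicities $\mu_1,\dots,\mu_r$ at $r$ very general points satisfies $\sum\mu_i<d\sqrt r$.} Consequently $\sqrt r\,H-\sum e_i$ is nef on the blow-up of these points, where $H$ is the class of a line and the $e_i$ are the exceptional curves.
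\end{s}

\begin{s}{\bf Notations.}
We write $\lambda_R$ for length, $P^{(n)}$ for the $n$-th symbolic power of a prime $P$, and $x_+$ for $\max\{x,0\}$. The Galois conjugate of a quadratic irrational $\xi$ is $\xi'$. A bar over a ring or an ideal denotes integral closure. Pullbacks of divisors are denoted by the same letters as the divisors.
\end{s}

\section{Epsilon multiplicity in graded dimension three}\label{sec3}

\begin{s}{\bf Setup}.\label{setup}
Let $R=\bigoplus_{u\ge0}R_u$ be a three-dimensional finitely generated graded domain over an algebraically closed field $R_0=k$. We do not assume that $R$ is generated in degree one. After rescaling, the degrees of its nonzero elements have greatest common divisor one. Let $I=(f_1,\dots,f_s)$ be a proper ideal, where the $f_i$ are nonzero and homogeneous.

Put $V=\operatorname{Proj}\overline R$. By Demazure's theorem \cite{Dem}, there are an ample $\QQ$-Cartier $\QQ$-divisor $H$ on $V$ and a homogeneous fraction $T$ of degree one such that $\overline R_u=H^0(V,\lfloor uH\rfloor)T^u$. A nonzero $f\in\overline R_u$ has the effective $\QQ$-divisor $\dv f=(f/T^u)+uH$. Choose $\ell>0$ with $\ell H$ Cartier, and put $\mathcal J=\sum_i\OO_V(-\ell\dv f_i)$.

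Let $X\to V$ be a resolution of singularities on which $\mathcal J$ becomes invertible, and define the $\QQ$-divisor $E$ by $\mathcal J\OO_X=\OO_X(-\ell E)$. The divisors $\dv f_i-E$ on $X$ are effective and have no common point. Since $H$ is nef and big on $X$, it follows that $xH-E$ is nef for $x\ge\max_i\deg f_i$. Set
$$\alpha=\inf\{x: xH-E\text{ is big}\},\qquad Q(x)=x^3H^2-3x^2(H\cdot E)+3xE^2 .$$
Note that $\frac{d}{dx}Q(x)=3(xH-E)^2$. Let $B_n\subseteq\overline R$ be the homogeneous ideal with
$$(B_n)_u=\{f\in\overline R_u:\dv f\ge nE\text{ on }X\}\cong H^0(X,\lfloor uH-nE\rfloor).$$
\end{s}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{sandwich}
There is a nonzero homogeneous $h\in R$ such that $hB_n\subseteq\widetilde{I^n}\subseteq B_n$ for all $n$. In particular, $\alpha$ is the Waldschmidt constant of $\{\widetilde{I^n}\}$.
\end{lemma}

\begin{proof}
Let $f\in\widetilde{I^n}$ be homogeneous and let $G$ be a prime divisor on $X$. The homogeneous elements of $\mm$ have no common zero on $V$, so one of them, say $g$, has $G\not\subseteq\dv g$. For large $N$ we have $g^Nf\in I^n\subseteq B_n$. Hence the coefficient of $G$ in $\dv f-nE$ is nonnegative, and $f\in B_n$.

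The ring $\bigoplus_n\overline{I^n\overline R}\,t^n$ is a finite module over $R[It]$. The two rings become equal when we invert a nonzero homogeneous element of $I$ which lies in the conductor of $\overline R$. A power $h$ of this element therefore satisfies $h\cdot\overline{I^n\overline R}\subseteq I^n$ for all $n\ge0$.

Let $f\in(B_n)_u$, and let $g\in\mm$ be homogeneous of degree $e$ divisible by $\ell$. The function $f^e/g^u$ is regular on the affine open set $U=D_+(g)$ of $V$. On the preimage of $U$ in $X$ it vanishes along $enE$, so it is integral over $\mathcal J(U)^{en/\ell}$. As $\mathcal J(U)\subseteq I^\ell\overline R_g$, we see that $f^e$ is integral over $I^{en}\overline R_g$. Thus $f$ is integral over $I^n\overline R_g$, and $hg^Nf\in I^n$ for large $N$. Such elements $g$ generate an $\mm$-primary ideal, so $hf\in\widetilde{I^n}$.

Finally, $(B_n)_u\ne0$ forces $u\ge\alpha n$, while $(B_n)_{xn}\ne0$ if $x>\alpha$ is rational and $n$ is sufficiently divisible. This gives the last assertion.
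\end{proof}

\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{integral}
For every $\beta\ge\alpha$,
$$\sigma(\beta):=\lim_{n\to\infty}\frac6{n^3}\sum_{u\le\beta n}\dim_k(\widetilde{I^n})_u=3\int_\alpha^\beta\vol(xH-E)\,dx .$$
\end{lemma}

\begin{proof}
Since $\dim_k\overline R_u=O(u^2)$, Lemma \ref{sandwich} shows that replacing $\widetilde{I^n}$ by $B_n$ changes the sum by $O(n^2)$. The new sum is $n\int_0^\beta\dim_k(B_n)_{\lfloor xn\rfloor}\,dx+O(n^2)$. For fixed $x$, the divisors $\big\lfloor\lfloor xn\rfloor H-nE\big\rfloor$ and $\lfloor n(xH-E)\rfloor$ differ by a divisor with fixed support and bounded coefficients. Their spaces of sections thus have dimensions differing by $O(n)$. Hence $n^{-2}\dim_k(B_n)_{\lfloor xn\rfloor}$ tends to $\frac12\vol(xH-E)$, and the dominated convergence theorem applies.
\end{proof}

The next lemma makes the integrand explicit. The reason why only finitely many Zariski chambers appear is the one used in \cite{KLM} to show that Okounkov bodies on surfaces are polygons.

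\begin{lemma}[With hypotheses as in Setup \ref{setup}]\label{chambers}
There are rational numbers $x_1>\dots>x_r>\alpha$ and $w_1,\dots,w_r>0$, with $r\ge0$, such that
$$\vol(xH-E)=(xH-E)^2+\sum_{i=1}^rw_i(x_i-x)_+^2\qquad\text{for all }x\ge\alpha .$$
\end{lemma}

\begin{proof}
Let $xH-E=P(x)+N(x)$ be the Zariski decomposition, for $x\ge\alpha$. As $H$ is nef, the minimality of negative parts shows that each coefficient of $N(x)$ is a nonincreasing convex function of $x$. These functions are therefore continuous on $(\alpha,\infty)$, and they vanish for large $x$. Only the finitely many components of $N(\alpha)$ can occur.

Let $x_1>\dots>x_r$ be the points of $(\alpha,\infty)$ at which the support of $N(x)$ changes, and put $x_{r+1}=\alpha$. For $x_{i+1}<x<x_i$ the support is a fixed set $\Sigma_i$ of curves, and $\Sigma_1\subsetneq\dots\subsetneq\Sigma_r$. For any real $x$, let $N_i(x)$ be the unique divisor supported on $\Sigma_i$ such that $P_i(x)=xH-E-N_i(x)$ is orthogonal to $\Sigma_i$. Put $N_0=0$. The coefficients of $N_i(x)$ are affine functions of $x$ over $\QQ$, and $N(x)=N_i(x)$ for $x_{i+1}<x<x_i$.

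By continuity $N_i(x_i)=N_{i-1}(x_i)$. Hence
$$N_i(x)-N_{i-1}(x)=(x_i-x)M_i$$
for a nonzero $\QQ$-divisor $M_i$ supported on $\Sigma_i$, and $x_i$ is rational. Now $P_{i-1}(x)=P_i(x)+(x_i-x)M_i$ and $P_i(x)\cdot M_i=0$. Therefore $P_i(x)^2=P_{i-1}(x)^2+w_i(x_i-x)^2$ with $w_i=-M_i^2>0$. The lemma follows by induction on $i$, and at the endpoints by continuity.
\end{proof}

\begin{theorem}[With hypotheses as in Setup \ref{setup}]\label{formula}
The following statements hold.
\begin{enumerate}[$(a)$]
\item There is a rational number $e_0$ such that, for all integers $\beta\gg0$,
$$\tau(\beta):=\lim_{n\to\infty}\frac6{n^3}\sum_{u\le\beta n}\dim_k(I^n)_u=Q(\beta)+e_0 .$$
With $x_i$ and $w_i$ as in Lemma \ref{chambers},
$$\varepsilon(I)=\sum_{i=1}^rw_i(x_i-\alpha)^3-Q(\alpha)-e_0 .$$
\item Suppose that $R$ is standard graded. Let $S=R[U]$ with $\deg U=1$, let $J=IS$, and let $e_j(S[Jt])$ be the mixed multiplicities of \cite{HT}. Then $Q(x)+e_0=\sum_{j=0}^3\binom3je_j(S[Jt])\,x^j$.
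\item We have $\QQ(\varepsilon(I))=\QQ(\alpha)$, and this field has degree at most two over $\QQ$. If $\varepsilon(I)$ is irrational, then $\varepsilon(I)>\varepsilon(I)'$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Let $\beta$ be a large integer. By \ref{epsfacts}$(i)$, $(ii)$ and Lemma \ref{integral}, the limit $\tau(\beta)$ exists and $\varepsilon(I)=\sigma(\beta)-\tau(\beta)$. With $S$ and $J$ defined as in $(b)$, we have $\sum_{u\le\beta n}\dim_k(I^n)_u=\dim_k(J^n)_{\beta n}$. This is the Hilbert function of the finitely generated graded $k$-algebra $\bigoplus_n(J^n)_{\beta n}$. It is eventually a quasi-polynomial over $\QQ$, so $\tau(\beta)\in\QQ$. Lemmas \ref{integral} and \ref{chambers} give
$$\sigma(\beta)=Q(\beta)-Q(\alpha)+\sum_iw_i(x_i-\alpha)^3 .$$
Hence the rational number $e_0=\tau(\beta)-Q(\beta)$ does not depend on $\beta$, and the formula follows.

$(b)$ By \cite[Theorem 4.2]{HT}, for $n\gg0$ and $u-n\max_i\deg f_i\gg0$ the function $\dim_k(J^n)_u$ is a cubic polynomial with leading form $\sum_j e_j(S[Jt])\frac{u^jn^{3-j}}{j!(3-j)!}$. Put $u=\beta n$ and compare with $(a)$.

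$(c)$ Consider the polynomials
$$q(x)=(xH-E)^2+\sum_iw_i(x_i-x)^2,\qquad F(x)=\sum_iw_i(x_i-x)^3-Q(x)-e_0$$
in $\QQ[x]$. Then $\varepsilon(I)=F(\alpha)$ and $dF/dx=-3q$. The polynomial $q$ is quadratic, with leading coefficient $A=H^2+\sum w_i>0$. It agrees with $\vol(xH-E)$ on an interval with left endpoint $\alpha$. So $q(\alpha)=0$, and $q$ is positive just to the right of $\alpha$.

If $\alpha$ is rational, so is $\varepsilon(I)$. Otherwise $q(x)=A(x-\alpha)(x-\alpha')$ with $\alpha'<\alpha$, and
$$F(\alpha)-F(\alpha')=-3\int_{\alpha'}^{\alpha}q(x)\,dx=\frac A2(\alpha-\alpha')^3>0 .$$
Thus $F(\alpha)$ is an irrational element of $\QQ(\alpha)$ which exceeds its conjugate.
\end{proof}

\begin{corollary}[With hypotheses as in Setup \ref{setup}]\label{equi}
If $R$ is standard graded and $I$ is generated in a single degree $b$, then
$$\varepsilon(I)=3\int_0^\infty\vol\big((b-t)H-E\big)\,dt .$$
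\end{corollary}

\begin{proof}
The ideal $I^n$ vanishes in degrees below $bn$ and agrees with $\widetilde{I^n}$ in degrees at least $bn+u_0$. The remaining $u_0$ degrees contribute $O(n^2)$ to the length of $\widetilde{I^n}/I^n$. Hence $\varepsilon(I)=\sigma(b)$.
\end{proof}

\begin{remark}
The formula of \cite[Theorem 6.10]{DDRV} in dimension two can be written as $\varepsilon(I)=-(e_2\alpha^2+2e_1\alpha+e_0)$ with $\alpha=-e_1/e_2$. The new features in dimension three are the correction terms $w_i(x_i-\alpha)^3$ and the fact that $\alpha$ solves a quadratic equation.
\end{remark}

\section{The set of values}\label{sec4}

For ample $\QQ$-divisors $N$ and $H$ on a smooth projective surface $X$ over an algebraically closed field $k$, put
$$\mathcal V(N,H)=3\int_0^\infty\vol(N-tH)\,dt .$$
This is the expression for the local volume on a cone found in \cite{Ful}.

\begin{lemma}\label{scale}
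Every positive rational multiple of $\mathcal V(N,H)$ is the $\varepsilon$-multiplicity of an equigenerated ideal in a three-dimensional normal standard graded domain over $k$.
\end{lemma}

\begin{proof}
Let $c$ be a positive rational number. We have $\mathcal V(\nu N,\eta H)=\nu^3\eta^{-1}\mathcal V(N,H)$. Take $\nu$ sufficiently large and divisible, and put $\eta=\nu^3/c$. Then $\nu N$ and $\eta H$ are very ample integral divisors, and the section ring of $\eta H$ is standard graded. After renaming, it suffices to realize $\mathcal V(N,H)$ itself when $N$ and $H$ have these properties.

Let $R=\bigoplus_uH^0(X,uH)$. Choose $b>0$ and an effective divisor $E\sim bH-N$. Let $I$ be generated by the elements of $R_b$ vanishing on $E$. Since $|N|$ has no base points, $E$ is the divisor of Setup \ref{setup}. Corollary \ref{equi} gives $\varepsilon(I)=\mathcal V(N,H)$.
\end{proof}

Abelian surfaces have been the standard source of irrational volumes since \cite{C86}. To obtain a prescribed number exactly, we correct the rational part by blowing up a point.

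\begin{theorem}\label{values}
Let $k$ be an algebraically closed field. The following are equivalent for a real number $\xi$.
\begin{enumerate}[$(a)$]
\item $\xi=\varepsilon(I)$ for a homogeneous ideal $I$ in a three-dimensional finitely generated graded domain $R$ with $R_0=k$.
\item The same holds with $R$ normal and standard graded, and with $I$ equigenerated.
\item Either $\xi\in\QQ_{\ge0}$, or $\xi$ is a positive quadratic irrational with $\xi>\xi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(b)$ implies $(a)$, and $(a)$ implies $(c)$ by Theorem \ref{formula}. Assume $(c)$. A principal ideal in $k[x,y,z]$ realizes $0$. Since $\mathcal V(H,H)=H^2$, Lemma \ref{scale} realizes every positive rational number.

Now let $\xi=a+b\sqrt d>0$, where $a,b\in\QQ$, $b>0$ and $d>1$ is a squarefree integer. Put $\kappa=a/(b\sqrt d)$, so that $\kappa>-1$. The function
$$\phi(y)=\frac{1-3y^2}{2y^3}$$
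is a decreasing bijection from $(0,1)$ onto $(-1,\infty)$. Let $\phi(y_0)=\kappa$ and put $t_0=1-y_0$. We shall take $y=q\sqrt d$ with $q\in\QQ$, where $y<y_0$ is very close to $y_0$.

Let $A$ be the product of an elliptic curve with itself. The two fibres and the diagonal span a subspace of $N^1(A)_\QQ$ which is identified with the rational symmetric $2\times2$ matrices. The self-intersection is twice the determinant, and a real class in this span is pseudoeffective, equivalently nef, exactly when its matrix is positive semidefinite. The classes
$$H_0=\begin{pmatrix}1&0\\0&d\end{pmatrix},\qquad N_0=\begin{pmatrix}1&qd\\qd&d\end{pmatrix}$$
are ample. For $0\le t\le1-y$ the class $N_0-tH_0$ is nef, of volume $2d((1-t)^2-y^2)$. For larger $t$ it is not pseudoeffective. Hence
$$\mathcal V(N_0,H_0)=2d(1-3y^2+2y^3)=4dy^3(\phi(y)+1).$$
The number
$$\delta=4dy^3(\phi(y)-\kappa)=2d(1-3q^2d)-4d^2q^3a/b$$
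is rational and positive, and it tends to $0$ as $y\to y_0$. Moreover
\begin{equation}\label{target}
\mathcal V(N_0,H_0)-\delta=4dy^3(\kappa+1)=\frac{4d^2q^3}{b}\,\xi .
\end{equation}

Choose a rational number $\nu>0$ with $\delta/t_0\le\nu^2\le2\delta/t_0$, and put $\eta=\nu^3/\delta$. Then $\nu/\eta\le t_0$ and $\eta\le2\nu/t_0$, so $\nu$ and $\eta$ tend to $0$ with $\delta$. Let $X$ be the blow-up of $A$ at a point, with exceptional curve $G$, and put
$$H=H_0-\eta G,\qquad N=N_0-\nu G=(N_0-t_0H_0)+(t_0H_0-\nu G).$$
The class $N_0-t_0H_0$ is nef. So $H$ and $N$ are ample when $y$ is close enough to $y_0$.

For $t\ge\nu/\eta$, the coefficient of $G$ in $N-tH$ is nonnegative, and so $\vol(N-tH)=\vol(N_0-tH_0)$. For $0\le t\le\nu/\eta$, the class $N-tH$ lies on the segment joining the nef classes $N$ and $N_0-(\nu/\eta)H_0$. Its volume is therefore $(N_0-tH_0)^2-(\nu-t\eta)^2$. Integrating, we get
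$$\mathcal V(N,H)=\mathcal V(N_0,H_0)-\nu^3/\eta=\mathcal V(N_0,H_0)-\delta .$$
By \eqref{target} this is a positive rational multiple of $\xi$, and Lemma \ref{scale} completes the proof.
\end{proof}

\section{Irrational epsilon multiplicities in three variables}\label{sec5}

\begin{s}{\bf Setup}.\label{hesse}
Let $k$ be a field with $\operatorname{char}k\ne3$. In $R=k[x,y,z]$ consider the complete intersections
$$J=(x^3-y^3,\;y^3-z^3),\qquad K=\big((x-y)(y-z)(z-x),\;x^2y+y^2z+z^2x\big).$$
To compute $\varepsilon$-multiplicities we may assume that $k$ is algebraically closed. Let $\omega$ be a primitive cube root of unity. Let $T_\infty\subset\PP^2$ consist of the three coordinate points. For $i=0,1,2$, let $T_i$ consist of the three points whose coordinates are cube roots of unity with product $\omega^i$.

The ideal $J$ vanishes exactly on $T_0\cup T_1\cup T_2$. On the line $x=y$, the second generator of $K$ becomes $x(x^2+xz+z^2)$. By cyclic symmetry, $K$ vanishes exactly on $T_\infty\cup T_1\cup T_2$. In each case two cubics meet in nine distinct points, hence transversally.

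Let $X$ be the blow-up of $\PP^2$ at these twelve points. Let $H$ be the class of a line and $G_i$ the sum of the three exceptional curves over $T_i$. The equation $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ defines nine lines. Each of them contains one point of each $T_i$, and each of the twelve points lies on three of them. Their strict transforms $L_1,\dots,L_9$ are disjoint, and
$$L_j^2=-3,\qquad \Lambda:=\sum_jL_j\sim9H-3\sum_iG_i\sim-3K_X .$$
\end{s}

This is the dual Hesse configuration. It is known that over $\CC$ the surface obtained by contracting the $L_j$ is a quotient of an abelian surface and has a round nef cone; see \cite{Tot}. We give a direct proof of what we need, valid in all characteristics other than three.

\begin{lemma}[With hypotheses as in Setup \ref{hesse}]\label{round}
An $\RR$-divisor $D$ on $X$ is nef if $D\cdot L_j=0$ for all $j$, $D^2\ge0$ and $D\cdot H>0$.
\end{lemma}

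\begin{proof}
Let $C$ be an irreducible curve other than the $L_j$, and put $C^*=C+\frac13\sum_j(C\cdot L_j)L_j$. Then $D\cdot C=D\cdot C^*$ and $C^*\cdot H\ge0$. By the Hodge index theorem it suffices to prove that $(C^*)^2\ge0$. The numbers $C\cdot L_j$ are nonnegative integers, so $K_X\cdot C\le0$. Using the adjunction formula, we get
$$(C^*)^2=C^2+\tfrac13\sum_j(C\cdot L_j)^2\ \ge\ C^2-K_X\cdot C\ \ge\ -2-2K_X\cdot C .$$
This settles the case $K_X\cdot C\le-1$. If $K_X\cdot C=0$, then $C$ is orthogonal to every $L_j$ and $C^2$ is even. It remains to exclude $C^2=-2$.

The orthogonal complement of the $L_j$ in $N^1(X)_\QQ$ has dimension $13-9=4$, and it is spanned by the classes $H-G_i$. So $C\sim dH-\sum m_iG_i$ with integers $d$ and $m_i$. The equation $d^2-3\sum m_i^2=-2$ shows that $3\nmid d$. In particular $C$ is the strict transform of a plane curve $f=0$ of degree $d$.

The matrix $\operatorname{diag}(1,\omega,\omega^2)$ and the cyclic permutation of the coordinates preserve each $T_i$. They therefore preserve the class of $C$, and hence $C$ itself, because $C^2<0$. So $f$ is an eigenvector of both, and their commutator fixes $f$. This commutator is the scalar $\omega^{\pm1}$. It follows that $3\mid d$, a contradiction.
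\end{proof}

\begin{theorem}[With hypotheses as in Setup \ref{hesse}]\label{sextics}
Let $a,b\ge1$ be integers, and put $M=3(a+b)$ and $\Delta=9a^2-6ab+9b^2$. Then
$$\varepsilon(J^aK^b)=\frac{(M-\sqrt\Delta)^2(M+2\sqrt\Delta)}{16}.$$
In particular, $\varepsilon(JK)=3\sqrt3$.
\end{theorem}

\begin{proof}
The ideal $J^aK^b$ is generated in degree $M$. Its divisor on $X$ is $E=\sum m_iG_i$, where
$$(m_\infty,m_0,m_1,m_2)=(b,\,a,\,a+b,\,a+b).$$
Note that $\sum m_i=M$. For $t\ge0$ we can write $(M-t)H-E\equiv P(t)+\frac t3\Lambda$, where
$$P(t)=(M-4t)H-\sum_i(m_i-t)G_i .$$
Then $P(t)\cdot L_j=0$ for all $j$, and
$$P(t)^2=(M-4t)^2-3\sum_i(m_i-t)^2=4t^2-2Mt+6ab=4(t-t_-)(t-t_+),$$
where $t_\pm=(M\pm\sqrt\Delta)/4$. For $0\le t\le t_-$ we have $P(t)^2\ge0$ and $P(t)\cdot H\ge\sqrt\Delta>0$. By Lemma \ref{round}, $P(t)$ is nef, so it is the positive part of $(M-t)H-E$.

The volume is thus $P(t)^2$ on $[0,t_-]$. It vanishes at $t_-$, and hence for all larger $t$. Corollary \ref{equi} gives
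$$\varepsilon(J^aK^b)=12\int_0^{t_-}(t-t_-)(t-t_+)\,dt=2t_-^2(3t_+-t_-),$$
which is the stated value. For $a=b=1$ we have $M=6$ and $\sqrt\Delta=2\sqrt3$.
\end{proof}

\begin{remark}
In two variables, a nonzero nonprincipal ideal is locally of the form $f\cdot\mathfrak q$ with $\mathfrak q$ primary to $\mm$. Its $\varepsilon$-multiplicity is the integer $e(\mathfrak q)$; compare \cite[Section 5]{DDRV}. So Theorem \ref{sextics} uses the least possible number of variables. It also shows that $\varepsilon(J^aK^b)$ need not be a piecewise polynomial function of $(a,b)$, even though $\varepsilon(J)=\varepsilon(K)=0$.
\end{remark}

\section{Space monomial curves}\label{sec6}

\begin{s}{\bf Setup}.\label{mono}
Let $k$ be algebraically closed and let $a,b,c$ be positive integers with $\gcd(a,b,c)=1$. Grade $R=k[x,y,z]$ by the weights $a,b,c$. Let $P$ be the kernel of the map $R\to k[t]$ which sends $x,y,z$ to $t^a,t^b,t^c$. Then $\widetilde{P^n}=P^{(n)}$, and we let $\alpha$ be the Waldschmidt constant of this filtration.

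If $P$ is a complete intersection, then $\varepsilon(P)=0$. We assume that it is not. By \cite{Her}, $P$ is then minimally generated by three binomials, of degrees $d_1\le d_2\le d_3$.

The ideal $P$ defines a point in the torus of $\PP(a,b,c)$. Let $Y$ be the blow-up of this point and $E$ the exceptional curve. The surface $Y$ is $\QQ$-factorial of Picard number two, and
$$H^2=\frac1{abc},\qquad H\cdot E=0,\qquad E^2=-1 .$$
A \emph{negative curve} is an irreducible curve $C\ne E$ on $Y$ with $C^2<0$; see \cite{C91,KM}. In Setup \ref{setup} we may take for $X$ a resolution of $Y$, and volumes can be computed on $Y$.
\end{s}

\begin{lemma}[With hypotheses as in Setup \ref{mono}]\label{adic}
The constant of Theorem \ref{formula}$(a)$ is
$$e_0=d_1+d_2+d_3-\frac{d_1d_2d_3}{abc}.$$
\end{lemma}

\begin{proof}
The ideal $P$ is an almost complete intersection prime in a regular ring, so it is of linear type \cite{Hun}. By the Hilbert--Burch theorem, its Rees algebra is the quotient of $R[T_1,T_2,T_3]$ by two linear forms in the $T_i$, of internal degrees $s_1$ and $s_2$, say. They form a regular sequence, since the Rees algebra has dimension four. Writing $h_M(\zeta)$ for the Hilbert series of $M$, we obtain
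\begin{equation}\label{series}
\sum_nh_{R/P^n}(\zeta)\,t^n=h_R(\zeta)\left(\frac1{1-t}-\frac{(1-\zeta^{s_1}t)(1-\zeta^{s_2}t)}{\prod_{i=1}^3(1-\zeta^{d_i}t)}\right).
\end{equation}

The module $R/P^n$ has a filtration whose factors are shifts of $R/P$ and of $k$. Therefore
$$h_{R/P^n}(\zeta)=\binom{n+1}2\frac1{1-\zeta}+p_n(\zeta)$$
for a polynomial $p_n$, whose degree is $O(n)$ by \eqref{series}. For $\beta\gg0$ this gives
\begin{equation}\label{count}
\sum_{u\le\beta n}\dim_k(R/P^n)_u=\binom{n+1}2(\beta n+1)+p_n(1).
\end{equation}
With $\zeta=e^{-w}$ we have $h_{R/P^n}=\binom{n+1}2w^{-1}+\big(p_n(1)+\frac12\binom{n+1}2\big)+O(w)$.

Put $\theta=wt/(1-t)$ and
$$\Phi(\theta)=\frac{(1+s_1\theta)(1+s_2\theta)}{\prod_{i=1}^3(1+d_i\theta)}=1+\Phi_1\theta+\Phi_2\theta^2+\cdots .$$
We have $1-\zeta^dt=(1-t)\big(1+\theta(1-e^{-dw})/w\big)$ and $h_R=(1+O(w))/(abc\,w^3)$. So the right side of \eqref{series} equals
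$$-\frac{\Phi(\theta)-1+w\Psi(\theta,w)}{abc\,w^3(1-t)}$$
for a power series $\Psi$. A monomial $\theta^iw^j$ in the numerator contributes a multiple of $w^{i+j-3}t^i(1-t)^{-i-1}$. Hence, for $i\ge1$, the coefficient of $w^{i-3}$ in $h_{R/P^n}$ is
$$-\frac{\Phi_i}{abc}\cdot\frac{n^i}{i!}+O(n^{i-1}).$$
Taking $i=1,2,3$ gives $\Phi_1=0$, $\Phi_2=-abc$ and $p_n(1)=-\Phi_3n^3/(6abc)+O(n^2)$.

By \eqref{count}, $\tau(\beta)=\beta^3/(abc)-3\beta+\Phi_3/(abc)$. Thus $e_0=\Phi_3/(abc)$. Finally, $\Phi(\theta)\prod_i(1+d_i\theta)$ has no cubic term, and so $\Phi_3=abc\,(d_1+d_2+d_3)-d_1d_2d_3$.
\end{proof}

\begin{theorem}[With hypotheses as in Setup \ref{mono}]\label{monomial}
We have
$$\varepsilon(P)=\alpha+\frac{abc}\alpha+\frac{d_1d_2d_3}{abc}-(d_1+d_2+d_3).$$
If there is a negative curve, with class proportional to $\gamma H-E$, then $\alpha=\gamma$. Otherwise $\alpha=\sqrt{abc}$. In particular, $\varepsilon(P)$ is irrational if and only if there is no negative curve and $abc$ is not a square.
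\end{theorem}

\begin{proof}
Here $Q(x)=x^3/(abc)-3x$. By Lemma \ref{adic} it suffices to prove that $\sigma(\beta)-Q(\beta)=\alpha+abc/\alpha$ for $\beta\gg0$.

If there is no negative curve, then $\sqrt{abc}\,H-E$ is nef with self-intersection zero. So $\alpha=\sqrt{abc}$, and $\sigma(\beta)-Q(\beta)=-Q(\alpha)=2\alpha$, as required.

Suppose that $C$ is a negative curve. Then $C$ and $E$ span the cone of curves of $Y$, so $\alpha=\gamma<\sqrt{abc}$, and $\gamma$ is rational. Put $s=abc/\alpha$. The class $sH-E$ is nef and orthogonal to $C$. For $\alpha\le x\le s$ the Zariski decomposition is
$$xH-E=\frac{x-\alpha}{s-\alpha}(sH-E)+\frac{s-x}{s-\alpha}(\alpha H-E).$$
As $(sH-E)^2=(s-\alpha)/\alpha$, the volume is $(x-\alpha)^2/(\alpha(s-\alpha))$. For $x\ge s$ it is $(xH-E)^2$. By Lemma \ref{integral},
$$\sigma(\beta)-Q(\beta)=\frac{(s-\alpha)^2}\alpha-Q(s)=\frac{(s-\alpha)^2}\alpha-\frac{s^2}\alpha+3s=\alpha+s.\qedhere$$
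\end{proof}

\begin{corollary}[With hypotheses as in Setup \ref{mono}]\label{small}
If $d_1^2<abc$, then
$$\varepsilon(P)=\frac{(d_1d_2-abc)(d_1d_3-abc)}{d_1\,abc}.$$
\end{corollary}

\begin{proof}
The generator of degree $d_1$ is an irreducible binomial, so it defines a smooth curve in the torus. Its strict transform has class $d_1H-E$ and is a negative curve. Put $\alpha=d_1$ in Theorem \ref{monomial}.
\end{proof}

\begin{example}
For $(a,b,c)=(3,4,5)$ the degrees are $8,9,10$. The element $x^5+xy^3+z^3-3x^2yz$ of $P^{(2)}$ defines a negative curve, so $\alpha=15/2$. We get $\varepsilon(P)=\frac{15}2+8+12-27=\frac12$, in agreement with \cite[Example 7.2]{DDRV}.

For $(10,11,13)$ the degrees are $33,50,52$, and Corollary \ref{small} gives $\varepsilon(P)=4/3$. This is also the leading coefficient of the series computed in \cite[Example 7.3]{DDRV}. The value $2/3$ printed there omits the factor $2$ in front of that series.
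\end{example}

\section{Inhomogeneous prime ideals}\label{sec7}

P. Roberts \cite{Rob} obtained a non-Noetherian symbolic Rees algebra from an irreducible curve whose branches have general tangent directions. We repeat this idea along a tree of infinitely near points. Each level of the tree contributes a new square root.

\begin{s}{\bf Setup}.\label{tree}
Fix integers $r_1,\dots,r_h\ge10$. Put $B=r_1\cdots r_h$ and $m_j=\sqrt{r_j\cdots r_h}$, with $m_{h+1}=1$. Blow up the origin of $\mathbb A^3_\CC$, and call the exceptional divisor the plane of level $1$. On each plane of level $j$ choose $r_j$ very general points; they lie on no other exceptional divisor. If $j<h$, blow up all these points to obtain the planes of level $j+1$. We end with a threefold $Y_h$ and $B$ marked points on the planes of level $h$.

Through each marked point choose an analytic arc transversal to the plane, and project it to a smooth arc in $\mathbb A^3$. By interpolation there is a polynomial map $\varphi\colon\mathbb A^1\to\mathbb A^3$ which agrees with these arcs to high order at $t=1,\dots,B$, and for which $\varphi^{-1}(0)=\{1,\dots,B\}$. Its image $Z$ is an irreducible curve. The strict transform $\widetilde Z$ meets the exceptional locus of $Y_h$ exactly at the marked points, where it is smooth and transversal. Let $P$ be the prime ideal of $Z$.

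We now work over $R=\CC[x,y,z]_{(x,y,z)}$. Let $Y$ be the blow-up of $Y_h$ along $\widetilde Z$, with exceptional divisor $F$. Let $G_j$ be the total transform on $Y$ of the sum of the planes of level $j$. Thus $\mm\OO_Y=\OO_Y(-G_1)$. Put
$$D=-F-\sum_{j=1}^hm_jG_j .$$
The closed fibre of $Y$ is the union of the strict transforms of the planes. If $S$ comes from a plane of level $j$, then $S$ is the blow-up of $\PP^2$ at $r_j$ very general points, and
\begin{equation}\label{restrict}
D|_S=m_jH-m_{j+1}\sum_{i=1}^{r_j}e_i=m_{j+1}\Big(\sqrt{r_j}\,H-\sum_{i=1}^{r_j}e_i\Big).
\end{equation}
\end{s}

\begin{lemma}[With hypotheses as in Setup \ref{tree}]\label{orders}
For all $n$, we have $\widetilde{P^n}=P^{(n)}=H^0(Y,\lfloor nD\rfloor)$.
\end{lemma}

\begin{proof}
The first equality holds because $\dim R/P=1$. Also $P^{(n)}=H^0(Y,-nF)$, which contains $H^0(Y,\lfloor nD\rfloor)$.

Let $0\ne f\in P^{(n)}$. For each plane $S$, let $\mu(S)$ be the multiplicity of the strict transform of $\{f=0\}$ at the point blown up to produce $S$. It suffices to show that $\mu(S)\ge nm_j$ when $S$ has level $j$. We use descending induction on $j$. The next strict transform cuts a curve of degree $\mu(S)$ on $S$. This curve has multiplicity at least $nm_{j+1}$ at each of the $r_j$ chosen points. For $j<h$ this is the induction hypothesis, and for $j=h$ it holds because $f$ vanishes to order $n$ along $\widetilde Z$. By \ref{nagata}, $\mu(S)\sqrt{r_j}\ge r_jnm_{j+1}$, that is, $\mu(S)\ge nm_j$.
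\end{proof}

We have $P\OO_Y=\mathfrak a\cdot\OO_Y(-F)$, where $\mathfrak a$ is cosupported on the closed fibre. Let $W$ be the normalized blow-up of $\mathfrak a$, and write $P\OO_W=\OO_W(D_0)$. Call an $\RR$-Cartier divisor on $W$ \emph{admissible} if its sum with $F$ is supported on the closed fibre. For admissible $D_1$ and $D_2$, the intersection number
$$\langle D_1,D_2\rangle=(D_1-D_2)\cdot(D_1^2+D_1D_2+D_2^2)$$
is defined. It plays the role of $D_1^3-D_2^3$, and $\langle D_1,D_2\rangle+\langle D_2,D_3\rangle=\langle D_1,D_3\rangle$.

\begin{lemma}[With hypotheses as in Setup \ref{tree}]\label{RR}
Let $D_2\le D_1\le0$ be admissible $\QQ$-divisors on $W$. Suppose that $NA$ is Cartier and globally generated for $A=D_1,D_2$ and some $N>0$. Then, for $n$ divisible by $N$,
$$\lambda_R\big(H^0(W,nD_1)/H^0(W,nD_2)\big)=\langle D_1,D_2\rangle\frac{n^3}6+O(n^2).$$
\end{lemma}

\begin{proof}
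Put $A_j=ND_j$ and $\Theta=A_1-A_2$. For $i>0$, the module $\bigoplus_vH^i(W,vA_j)$ is finitely generated over the Rees algebra of the ideal $H^0(W,A_j)$. Over the punctured spectrum, $W$ is the blow-up of a regular curve, and there these cohomology groups vanish. So the module is killed by a power of $\mm$. Analytic spreads in $R$ are at most three, and hence its components have length $O(v^2)$.

The length in the statement, for $n=vN$, therefore differs by $O(v^2)$ from
$$\chi\big(\OO_{v\Theta}(vA_1)\big)=\sum_{i=0}^{v-1}\chi\big(\OO_\Theta(vA_1-i\Theta)\big)=\frac12\sum_{i=0}^{v-1}\Theta\cdot(vA_1-i\Theta)^2+O(v^2).$$
The last sum equals $\frac{v^3}6\,\Theta\cdot(A_1^2+A_1A_2+A_2^2)+O(v^2)$.
\end{proof}

\begin{theorem}[With hypotheses as in Setup \ref{tree}]\label{local}
The number
$$\varepsilon(P)-2r_1\cdots r_h\sum_{j=1}^h\sqrt{r_j\cdots r_h}$$
is an integer, and $\QQ(\varepsilon(P))=\QQ(\sqrt{r_1},\dots,\sqrt{r_h})$. In particular, every real multiquadratic field is generated by the $\varepsilon$-multiplicity at the origin of a height two prime ideal in $\CC[x,y,z]$.
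\end{theorem}

\begin{proof}
Let $\delta>0$ be small. Choose rational numbers $\mu_j$ with $m_j<\mu_j<m_j+\delta$ and $\mu_j>\sqrt{r_j}\,\mu_{j+1}$, where $\mu_{h+1}=1$. Put $D_1=-F-\sum\mu_jG_j$. By \ref{nagata} and the computation \eqref{restrict}, $D_1$ is ample on every component of the closed fibre of $Y$. So it is ample on $Y$.

One passes from $nD_1$ to $\lfloor nD\rfloor$ by adding $O(\delta n)$ components $S$ of the closed fibre, one at a time. Each step increases the length by at most $h^0(S,A|_S)$, where $A$ is a divisor with fixed support and coefficients $O(n)$. This is $O(n^2)$. By Lemma \ref{orders}, there is a constant $C$, independent of $\delta$, such that for all sufficiently large and divisible $n$,
\begin{equation}\label{approx}
0\le\lambda_R\big(P^{(n)}/H^0(Y,nD_1)\big)\le C\delta n^3 .
\end{equation}

Next, $H^0(W,nD_0)=\overline{P^n}$. The module $\bigoplus_n\overline{P^n}/P^n$ is finitely generated over the Rees algebra of $P$. Its components have finite length, because $R_P$ is regular. So $\lambda_R(\overline{P^n}/P^n)=O(n^2)$.

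For a large integer $c$, the divisor $D_2=D_0-cG_1$ is globally generated and lies below both $D_0$ and $D_1$. Apply Lemma \ref{RR} to the pairs $(D_1,D_2)$ and $(D_0,D_2)$. Together with \eqref{approx}, this gives $|\varepsilon(P)-\langle D_1,D_0\rangle|\le6C\delta$. Letting $\delta\to0$, we obtain
$$\varepsilon(P)=\langle D,D_0\rangle=\langle D,-F\rangle+\langle-F,D_0\rangle .$$
The last term is an integer, since $F$ and $D_0$ are Cartier.

Put $\Gamma=\sum m_jG_j$, so that $\langle D,-F\rangle=-\Gamma^3-3\Gamma^2F-3\Gamma F^2$. The divisor $\Gamma$ is pulled back from $Y_h$. Hence $\Gamma^2F=0$ and $\Gamma F^2=-\Gamma\cdot\widetilde Z=-B\sum m_j$. The total transform of a plane has cube $1$, and the mixed products of total transforms vanish. There are $B/m_j^2$ planes of level $j$, so $\Gamma^3=B\sum m_j$. Therefore $\langle D,-F\rangle=2B\sum m_j$, which proves the first assertion.

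An automorphism of $\QQ(\sqrt{r_1},\dots,\sqrt{r_h})=\QQ(m_1,\dots,m_h)$ sends each $m_j$ to $\pm m_j$. Since the $m_j$ are positive, it fixes their sum only if it is the identity. So $\varepsilon(P)$ generates this field. For the last assertion, multiply the given radicands by squares to make them at least $10$.
\end{proof}

\begin{corollary}
There is no bound on the degree over $\QQ$ of the $\varepsilon$-multiplicity of a prime ideal in a three-dimensional regular local ring.
\end{corollary}

\begin{proof}
If the $r_j$ are distinct primes, then $\varepsilon(P)$ has degree $2^h$.
\end{proof}

\begin{s}{\bf Discussions}.
Theorem \ref{values} describes all values in the graded case. In the local case, Theorem \ref{local} produces only sums of square roots.

\begin{question}
Which real number fields are generated by $\varepsilon$-multiplicities of ideals in a three-dimensional regular local ring? Can such an $\varepsilon$-multiplicity be transcendental?
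\end{question}

By Theorem \ref{monomial}, the next question is equivalent to the open problem of whether a negative curve always exists when $abc$ is not a square; see \cite{KM}. Our methods do not decide it.

\begin{question}
Is the $\varepsilon$-multiplicity of every space monomial curve rational?
\end{question}
\end{s}

\end{document}
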